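\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\Rmod}{\mathcal R\text{-}\mathrm{mod}}
\DeclareMathOperator{\Pmod}{pmod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Superadditivity of the right modality]{Superadditivity of the right modality and a sharp bound for the Milnor number in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the right modality of an isolated singularity $f\in K[[x_1,\ldots,x_n]]$ is at least the sum of the right modalities of the critical points into which $f$ splits under a deformation. Here $K$ is an algebraically closed field of any characteristic. In positive characteristic a singularity can split without any change of its critical value, and we use Grothendieck's connectedness theorem to make the critical points collide. The same method determines the largest Milnor number of a singularity of given modality in characteristic two, for every odd $n$. We have $\mu(f)\leq 2\,\Rmod(f)$, and equality occurs for every positive value of the modality.
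\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic $p\geq0$ and let $f\in K[[x_1,\ldots,x_n]]$ have an isolated critical point. Under a deformation this point breaks up into finitely many critical points $g_1,\ldots,g_l$, whose Milnor numbers add up to $\mu(f)$. Greuel and Nguyen \cite{GN16} introduced the right modality $\Rmod$ in this algebraic setting and proved that it is semicontinuous, so that $\Rmod(g_i)\leq\Rmod(f)$ for each $i$. We prove that in fact
\begin{equation}\label{eq:intro}
\Rmod(g_1)+\ldots+\Rmod(g_l)\leq\Rmod(f)
\end{equation}
(Theorem \ref{thm:super}). In particular, a singularity of modality $r$ never splits off more than $r$ non-simple critical points.

Over $\mathbb C$ this inequality follows quickly from the work of Gabrielov \cite{Ga74}. One imposes the $l-1$ conditions that the critical values agree. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e this forces the critical points to agree, and Gabrielov showed that the modality is the dimension of the $\mu$-constant stratum. For $p>0$ the non-splitting theorem is false (Example \ref{ex:split}), and a different argument is needed.

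Our motivation is the conjecture of Greuel and Nguyen \cite[Conj. 3.5]{GN16} that, for fixed $p>0$, the modality $r=\Rmod(f)$ tends to infinity with $\mu=\mu(f)$. Nguyen proved that $r=\lfloor\mu/p\rfloor$ if $n=1$ \cite{Ng14}, and that $\mu\leq4p$ if $r\leq2$ \cite{Ng15}. The conjecture was recently proved by Svoray \cite{Sv26}, with the bound
$$\mu\leq p^{\,2+\sqrt[3]{6r}}\,(r+1).$$
It remains to find the largest Milnor number that occurs for given $p$, $n$ and $r$. We do this for $p=2$, all odd $n$ and all $r$. The answer is $2r$ (Theorem \ref{thm:two}). The case $r=0$ is the result of \cite{GN16} that there are no right simple singularities for these $p$ and $n$. Our proof of the upper bound uses no classification. It does not give a linear bound for $p>2$ or for even $n$, and we do not settle these cases (see Remark \ref{rem:open}).

Both theorems come from one estimate for finite morphisms, Proposition \ref{pro:collide}. The method for proving it is due to Gaffney and Lazarsfeld \cite{GL80}, who used Grothendieck's connectedness theorem to bound the codimension of higher ramification loci. We apply it over an arbitrary irreducible subvariety of the base. The finite flat cover formed by the critical points was used by Svoray \cite[Thm. 4.13]{Sv26} to extend Gabrielov's description of the modality to positive characteristic. We recover his result along the way.

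In Section 2 we relate the modality to the number of critical points in a deformation. Section 3 contains the main results and their proofs. The estimate for finite morphisms is proved in the appendix.

\section{Modality and critical points}
Varieties are separated and of finite type over $K$, and their points are closed points. If $Z$ is a locally closed subset of a smooth irreducible variety $Y$ and $y\in Z$, we put $\codim_yZ:=\dim Y-\dim_yZ$. Here $\dim_yZ$ is the largest dimension of an irreducible component of $Z$ through $y$.

\subsection{Proper modality}
Let $\m$ be the maximal ideal of $K[[\mathbf x]]=K[[x_1,\ldots,x_n]]$. For $f\in\m^2$ let $j(f)$ be the jacobian ideal and $\mu(f)=\dim K[[\mathbf x]]/j(f)$ the Milnor number, which we assume to be finite. Then $\m^{\mu(f)}\subset j(f)$.

Fix $k\geq2\mu(f)$. The group $\mathcal R_k$ of $k$-jets of coordinate changes acts on $J_k:=\m/\m^{k+1}$ and on the subspace $J_k':=\m^2/\m^{k+1}$. By \cite[Section 2.1 and Prop. A.2]{GN16}, $f$ is right $k$-determined and
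\begin{equation}\label{eq:mod}
\Rmod(f)=\min_U\max_i\{\dim U(i)-i\}.
\end{equation}
Here $U$ runs through the open neighbourhoods of $j^kf$ in $J_k$, and $U(i)$ is the set of points of $U$ whose orbit has dimension $i$. In particular we may assume that $f$ is a polynomial.

For $m\leq\mu(f)$ the jets with Milnor number $m$ form a locally closed subset $\Sigma_m\subset J_k'$, and the union of these subsets is open.

\begin{definition}
We put $c(f):=\codim_{j^kf}\Sigma_{\mu(f)}$, taken in $J_k'$, and call
$$\Pmod(f):=\mu(f)-1-c(f)$$
the \emph{proper modality} of $f$ (cf. \cite{Ga74}, \cite{Ng15}).
\end{definition}

These numbers do not depend on $k$, since increasing $k$ replaces $\Sigma_m$ by its preimage under a linear projection.

We need the dimension of the orbits. Separability of the orbit map for high jets is treated in \cite{Sv26}. We include a proof, based on the known integrability of derivations with coefficients in the jacobian ideal (cf. \cite{NM12}).

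\begin{lemma}\label{lem:orbit}
Let $g\in\m^2$ and $k\geq2\mu(g)$. Then the $\mathcal R_k$-orbit of $j^kg$ has codimension $\mu(g)-1$ in $J_k'$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(g)$. The tangent map of the orbit map sends a vector $a=(a_1,\ldots,a_n)$ with entries in $\m$ to $a\cdot\nabla g$ modulo $\m^{k+1}$. Its image is $\m\,j(g)/\m^{k+1}$. The partial derivatives of $g$ form a regular sequence, so $\m\,j(g)$ has colength $\mu+n$. Hence the image has codimension $\mu-1$ in $J_k'$.

It remains to show that the stabilizer of $j^kg$ is smooth. A $K[[t]]$-point of the stabilizer factors through the reduced subgroup, which is smooth. It is therefore enough to lift every tangent vector of the stabilizer to a $K[[t]]$-point.

Let $a\cdot\nabla g\in\m^{k+1}$. Since $\m^{k+1}\subset\m^{k+1-\mu}j(g)$, we can write $a=a'+a''$, where $a'\cdot\nabla g=0$ and $a''$ has entries in $\m^{k+1-\mu}$. The substitution $\mathbf x\mapsto\mathbf x+ta''$ fixes $j^kg$, because $2(k+1-\mu)\geq k+1$.

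The relation $a'$ is a combination of Koszul relations, so its entries lie in $j(g)$. Suppose that
$$\varphi=\mathbf x+ta'+t^2b_2+\ldots+t^{i-1}b_{i-1}$$
satisfies $g(\varphi)\equiv g$ modulo $t^i$, and that the vectors $b_2,\ldots,b_{i-1}$ have entries in $j(g)$. This holds for $i=2$. By Taylor's formula with Hasse derivatives, all coefficients of $g(\varphi)-g$ lie in $j(g)^2$. We can therefore cancel the coefficient of $t^i$ by adding to $\varphi$ a term $t^ib_i$, again with entries in $j(g)$. In the limit we get a substitution which fixes $g$ and has tangent vector $a'$. Its composition with $\mathbf x+ta''$ is the required lift.
\end{proof}

\begin{corollary}\label{cor:limsup}
We have $\Pmod(f)\geq0$ and
$$\Rmod(f)=\min_U\ \max_{g\in U}\ \Pmod(g),$$
where $U$ runs through the open neighbourhoods of $j^kf$ in $J_k'$ on which $\mu\leq\mu(f)$.
\end{corollary}

\begin{proof}
The orbit of $j^kf$ lies in $\Sigma_{\mu(f)}$, so $c(f)\leq\mu(f)-1$. The jets in $J_k\setminus J_k'$ form one orbit and contribute $0$ to \eqref{eq:mod}. By Lemma \ref{lem:orbit} the other sets $U(i)$ are the sets $U\cap\Sigma_m$. Such a set contributes $m-1-\codim(U\cap\Sigma_m)$, which is the maximum of $\Pmod$ on it.
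\end{proof}

\subsection{Splitting families}
The unfoldings of \cite{GN16} follow a single point, the origin. We have to follow all the critical points which come from it.

Let $S$ be an affine variety and $F\in\mathcal O(S)[\mathbf x]$. The \emph{critical space} $C(F)\subset\A^n\times S$ is the subscheme defined by $\partial F/\partial x_1,\ldots,\partial F/\partial x_n$. A point $\xi=(a,s)$ of $C(F)$ determines the singularity
$$F_\xi:=F(a+\mathbf x,s)-F(a,s)\in\m^2.$$

\begin{definition}
A \emph{splitting family} of a polynomial $f\in\m^2$ over $(S,s_0)$ is a pair $(F,X)$ as follows. We have $F\in\mathcal O(S)[\mathbf x]$ with $F(\mathbf x,s_0)=f$, and $X\subset C(F)$ is an open subscheme, finite over $S$, whose only point over $s_0$ is $(0,s_0)$. We write $X_s$ for the set of points of $X$ over $s$.
\end{definition}

The scheme $X$ plays the role of the critical set inside a Milnor ball. If $\mu(f)<\infty$, then for any $F$ with $F(\mathbf x,s_0)=f$ such an $X$ exists over a suitable \'etale neighbourhood of $s_0$ \cite[18.12.1]{EGA}. It is unique near $s_0$. Indeed, two choices are both open and closed in $C(F)$, and the locus where they differ is finite over $S$ and has no point over $s_0$.

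We shall work with one particular splitting family. Put $\mu=\mu(f)$, fix $k\geq2\mu$, and let $T$ be the vector space of polynomials of degree at most $N$, where $N\geq\max\{\deg f,\mu\cdot(k+1)\}$. Then the $k$-jets of an element of $T$ can be prescribed arbitrarily at any $\mu$ distinct points. The critical space
$$C=\{(a,g)\in\A^n\times T\mid dg(a)=0\}$$
of the universal polynomial is a vector bundle over $\A^n$, so it is smooth of dimension $\dim T$. We choose an irreducible affine \'etale neighbourhood $(Y,y_0)$ of $(T,f)$ which carries a splitting family $(F,X)$, and call it a \emph{full family} of $f$.

The varieties $X$ and $Y$ are smooth of the same dimension, so the finite morphism $\pi\colon X\to Y$ is flat, of degree $\mu$. Hence
\begin{equation}\label{eq:sum}
\sum_{\xi\in X_y}\mu(F_\xi)=\mu\qquad\text{for all }y\in Y.
\end{equation}
The number of points in the fibres of a finite flat morphism is lower semicontinuous. Thus
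$$Y_l:=\{y\in Y\mid X_y\text{ has exactly }l\text{ points}\}$$
is locally closed, and $Y_1$ is closed.

\begin{proposition}\label{pro:codim}
In a full family we have, for every $y\in Y_l$,
$$\codim_yY_l=\sum_{\xi\in X_y}c(F_\xi).$$
In particular $\codim_{y_0}Y_1=c(f)$.
\end{proposition}

\begin{proof}
Let $X_y=\{\xi_1,\ldots,\xi_l\}$ and $\mu_i=\mu(F_{\xi_i})$. We may replace $Y$ by a connected \'etale neighbourhood of $y$ over which $X=X^1\sqcup\ldots\sqcup X^l$, where $\xi_i$ is the only point of $X^i$ over $y$. Each $X^i$ is finite and flat of degree $\mu_i$ over $Y$. So a point lies in $Y_l$ if and only if each $X^i$ has just one point over it, that is, a point with Milnor number $\mu_i$.

Let $W=X^1\times_Y\ldots\times_YX^l$ and consider
$$\Phi\colon W\to(J_k')^l,\qquad(\eta_1,\ldots,\eta_l)\mapsto(j^kF_{\eta_1},\ldots,j^kF_{\eta_l}).$$
The finite morphism $W\to Y$ maps the closed subset $\Phi^{-1}(\Sigma_{\mu_1}\times\ldots\times\Sigma_{\mu_l})$ bijectively onto $Y_l$.

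On the other hand, $W$ is \'etale over the variety of all $(a_1,\ldots,a_l,g)\in(\A^n)^l\times T$ such that the $a_i$ are distinct and $dg(a_i)=0$ for all $i$. By the choice of $N$, this variety is a vector bundle over the space of $l$ distinct points, of total dimension $\dim T$. On each fibre of this bundle the jet map to $(J_k')^l$ is linear and surjective. Hence $W$ is smooth of dimension $\dim Y$ and $\Phi$ is smooth. Since smooth morphisms preserve local codimensions, the formula follows.
\end{proof}

\section{Superadditivity and the Milnor number}
Throughout this section $f\in\m^2\subset K[[x_1,\ldots,x_n]]$ has finite Milnor number. Our main results are the following two theorems.

\begin{theorem}\label{thm:super}
Let $K$ have arbitrary characteristic, let $f$ be a polynomial and let $(F,X)$ be a splitting family of $f$ over $(S,s_0)$. Then, for all $s$ in an open neighbourhood of $s_0$,
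$$\sum_{\xi\in X_s}\Rmod(F_\xi)\leq\Rmod(f).$$
\end{theorem}

\begin{theorem}\label{thm:two}
Let $p=2$ and let $n$ be odd. Then
$$\mu(f)\leq2\,\Rmod(f).$$
For every $r\geq1$, equality holds for the singularity
$$x_1^2+x_1^{2r+1}+x_2x_3+\ldots+x_{n-1}x_n,$$
which has Milnor number $2r$ and right modality $r$.
\end{theorem}

Theorem \ref{thm:super} gives a lower bound for the modality of a sum of singularities in separate variables.

\begin{corollary}\label{cor:TS}
Assume that $p\neq2$ or that $n$ is even. Let $g\in K[[\mathbf z]]$ be an isolated singularity in new variables $\mathbf z$. Then
$$\Rmod\bigl(f(\mathbf x)+g(\mathbf z)\bigr)\geq\mu(f)\cdot\Rmod(g).$$
\end{corollary}

Since $\mu(f+g)=\mu(f)\mu(g)$, adding such a summand $f$ to a non-simple singularity $g$ never increases the ratio of the Milnor number to the modality.

\subsection{Collision of critical points}
The proofs rest on the following inequality.

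\begin{proposition}\label{pro:key}
Let $(F,X)$ be a full family of $f$ over $(Y,y_0)$. Let $Z\subset Y$ be an irreducible closed subset containing $y_0$, and suppose that $X_y$ has $l$ points for general $y\in Z$. Then
$$\Pmod(f)\geq\mu(f)-l-\codim Z.$$
\end{proposition}

\begin{proof}
By Proposition \ref{pro:collide} we have $\dim_{y_0}Y_1\geq\dim Z-(l-1)$. Proposition \ref{pro:codim} then gives $c(f)\leq\codim Z+l-1$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:proper}
In a full family there is an open neighbourhood $Y^\circ$ of $y_0$ such that
$$\sum_{\xi\in X_y}\Pmod(F_\xi)\leq\Pmod(f)\qquad\text{for all }y\in Y^\circ.$$
\end{lemma}

\begin{proof}
The sets $Y_1,\ldots,Y_\mu$ have finitely many irreducible components. We obtain $Y^\circ$ by removing from $Y$ the closure of every such component whose closure does not contain $y_0$.

Let $y\in Y^\circ\cap Y_l$, and let $Z$ be the closure of a component of $Y_l$ through $y$ of the largest dimension. Then $y_0\in Z$, and the general fibre over $Z$ has $l$ points. By Proposition \ref{pro:codim}, $\codim Z=\sum_{\xi\in X_y}c(F_\xi)$. Proposition \ref{pro:key} and \eqref{eq:sum} yield
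$$\Pmod(f)\geq\sum_{\xi\in X_y}\bigl(\mu(F_\xi)-1-c(F_\xi)\bigr)=\sum_{\xi\in X_y}\Pmod(F_\xi).\qedhere$$
\end{proof}

\begin{corollary}[Gabrielov \cite{Ga74} for $K=\mathbb C$, Svoray \cite{Sv26} for $p>0$]\label{cor:equal}
We have $\Rmod(f)=\Pmod(f)$.
\end{corollary}

\begin{proof}
The inequality ``$\geq$'' follows from Corollary \ref{cor:limsup}. For the converse we assume that $f$ is a polynomial and take a full family. The morphism $X\to C$ is \'etale, so the image of $\pi^{-1}(Y^\circ)$ is an open neighbourhood of $(0,f)$ in $C$. Hence every $g$ in some neighbourhood of $f$ in $T\cap\m^2$ is of the form $F_\xi$ with $\pi(\xi)\in Y^\circ$.

Proper modalities are non-negative, so Lemma \ref{lem:proper} gives $\Pmod(g)\leq\Pmod(f)$ for these $g$. Their $k$-jets form a neighbourhood of $j^kf$ in $J_k'$. Now we apply Corollary \ref{cor:limsup} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
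For a full family the theorem follows from Lemma \ref{lem:proper} and Corollary \ref{cor:equal}.

In general we choose $N$ at least as large as the degree of $F$ in $\mathbf x$. Then $F$ defines a morphism $S\to T$, and $S\times_TY^\circ$ is an \'etale neighbourhood of $s_0$. Over this neighbourhood we have two splitting families with the same polynomial, induced from $S$ and from $Y$. They agree near the base point by uniqueness. So the inequality holds on an \'etale neighbourhood of $s_0$, and hence on its image, which is open in $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:TS}]
We may assume that $f$ and $g$ are polynomials. Let $(F,X)$ be a full family of $f$. By the assumption on $p$ and $n$ there are quadratic forms with invertible Hessian. Thus the Hessian determinant does not vanish identically on the irreducible variety $C$, and its zero set in $X$ has smaller dimension than $Y$. For general $y\in Y$ the set $X_y$ therefore consists of $\mu(f)$ non-degenerate critical points.

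Let $P$ be the component at the origin of the critical scheme of $g$. Then $(F+g,X\times P)$ is a splitting family of $f+g$. Its general member has $\mu(f)$ critical points, each right equivalent to the sum of $g$ and a non-degenerate quadratic form. Adding such a form in new variables does not change the right modality \cite[Lemmas 3.11 and 3.13]{GN16}. The assertion now follows from Theorem \ref{thm:super}.
\end{proof}

\begin{example}\label{ex:split}
Let $p>0$ and
$$F(x,t)=x^p(x-t)^p(1+x),\qquad\text{so that}\qquad\partial F/\partial x=x^p(x-t)^p.$$
For $t=0$ there is one critical point, with Milnor number $2p$. For $t\neq0$ there are two, each with Milnor number $p$, and both have the critical value $0$. So equality of the critical values does not force the critical points to coincide.

By the formula $\Rmod=\lfloor\mu/p\rfloor$ for one variable \cite[Thm. 3.1]{Ng14}, the modality is $2$ for $t=0$ and $1$ at each of the two points for $t\neq0$. Hence Theorem \ref{thm:super} is an equality in this example.
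\end{example}

\subsection{Singularities in characteristic 2}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In characteristic $2$ we have $\partial^2g/\partial x_i^2=0$ for every power series $g$, so every Hessian matrix is alternating. An alternating matrix of odd size is singular. Hence every critical point of a function of $n$ variables has Milnor number at least $2$.

We may assume that $f$ is a polynomial and take a full family of $f$. By \eqref{eq:sum} its general fibre has $l\leq\mu(f)/2$ points. Corollary \ref{cor:limsup} and Proposition \ref{pro:key} with $Z=Y$ give
$$\Rmod(f)\geq\Pmod(f)\geq\mu(f)-l\geq\mu(f)/2.$$

The series $x_1^2+x_1^{2r+1}$ has derivative $x_1^{2r}$. So it has Milnor number $2r$, and right modality $r$ by \cite[Thm. 3.1]{Ng14}. Adding $x_2x_3+\ldots+x_{n-1}x_n$ changes neither number \cite[Lemma 3.13]{GN16}.
\end{proof}

\begin{remark}\label{rem:open}
If $p>2$ or $n$ is even, the general member of a full family has $\mu(f)$ distinct critical points, and the choice $Z=Y$ gives only $\Rmod(f)\geq0$. By Theorem \ref{thm:super}, a linear bound for $\mu(f)$ in these cases would follow if $f$ could always be deformed to a function with at least $\lfloor\varepsilon\mu(f)/p\rfloor$ non-simple critical points, for an absolute constant $\varepsilon>0$. We have not been able to construct such deformations. The proof of Proposition \ref{pro:collide} shows that some pair of critical points collides in codimension one, but it does not allow us to choose the pair.
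\end{remark}

\appendix
\section{Finite morphisms}
We use Grothendieck's connectedness theorem \cite[Exp. XIII, Thm. 2.1]{SGA2} in the following form. Let $A$ be a complete Noetherian local domain of dimension $d$, and let $V\subset\Spec A$ be the zero set of $D$ elements of the maximal ideal. If the irreducible components of $V$ are divided into two non-empty classes, with unions $V'$ and $V''$, then $\dim(V'\cap V'')\geq d-D-1$.

\begin{proposition}\label{pro:collide}
Let $\pi\colon X\to Y$ be a finite flat morphism of smooth varieties, with $Y$ irreducible. Let $Y_1\subset Y$ be the closed set of points with exactly one preimage, and let $y_0\in Y_1$. Let $Z\subset Y$ be an irreducible closed subset containing $y_0$ whose general point has $l$ preimages. Then
$$\dim_{y_0}(Z\cap Y_1)\geq\dim Z-(l-1).$$
\end{proposition}

The case $Z=Y$ goes back to Gaffney and Lazarsfeld \cite{GL80}. The morphism $\pi$ need not be separable, and $l$ counts points without multiplicities.

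\begin{proof}
We use induction on $l$. If $l=1$, then $Z\subset Y_1$. Let $l\geq2$, and put $e=\dim Z$ and $D=\dim Y$. It suffices to find an irreducible closed subset $Z'\subset Z$ of dimension $e-1$, containing $y_0$, whose general point has fewer than $l$ preimages.

Choose a finite extension of the function field of $Z$ over which all points of the generic fibre become rational. Let $\widetilde Z$ be the normalization of $Z$ in this extension, and put $W=X\times_Y\widetilde Z$. Since $W$ is finite and flat over $\widetilde Z$, each irreducible component of $W$ dominates $\widetilde Z$. With its reduced structure it is finite and birational over the normal variety $\widetilde Z$, and hence isomorphic to it. So the irreducible components of $W$ are the graphs of $l$ distinct morphisms $s_1,\ldots,s_l\colon\widetilde Z\to X$.

Let $z\in\widetilde Z$ lie over $y_0$, and let $x_0$ be the preimage of $y_0$ in $X$. All $l$ graphs pass through $(x_0,z)$. The variety $X\times\widetilde Z$ is normal, so its completed local ring $A$ at $(x_0,z)$ is a domain, of dimension $D+e$. As $Y$ is smooth, its diagonal is locally defined by $D$ equations. Therefore $W$ is defined in $\Spec A$ by $D$ equations. The $l$ graphs remain irreducible and distinct after completion, because $\widetilde Z$ is normal.

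By the connectedness theorem, two of the graphs meet in dimension at least $(D+e)-D-1=e-1$ at $(x_0,z)$. Thus two of the morphisms $s_i$ agree on an irreducible closed subset of $\widetilde Z$ of dimension $e-1$ which contains $z$. Its image $Z'$ in $Z$ has the required properties.
\end{proof}

\end{document}
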